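# Gomory–Hu trees as minors of bounded ply

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naves and Shepherd proved that a graph with terminals always has a Gomory–Hu tree that is a minor, in a sense compatible with its bags, if and only if it has no terminal $K_{2,3}$ minor. We extend their theorem to every excluded terminal minor by letting branch sets overlap. If there is no terminal $K_{s,t}$ minor, where $s\le t$, then some Gomory–Hu tree has a model in which every vertex lies in $O(s+\log t)$ branch sets. This is tight up to a constant factor for all $s\le t$. Conversely, bounded overlap forces some terminal minor to be excluded. We also determine exactly when the bags themselves always form a minor model.

## 1. Introduction

Graphs are finite and undirected, capacities are positive, and logarithms have base 2. A vertex set is *connected* if it induces a connected subgraph. A *pair* $(G,Z)$ consists of a connected graph $G=(V,E)$ and a nonempty set $Z\subseteq V$ of *terminals*. A *terminal minor* is a minor in which every branch set contains a terminal.

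Given edge capacities, a *Gomory–Hu tree* (GH tree) of $(G,Z)$ is a tree $T$ on $Z$ together with a partition of $V$ into *bags* $B(z)\ni z$, subject to the following condition. Write $B(U)=\bigcup_{z\in U}B(z)$. For each edge $uv$ of $T$, with $U,U'$ the components of $T-uv$, the *fundamental cut* $\{B(U),B(U')\}$ must be a minimum $u$–$v$ cut. GH trees exist, and their fundamental cuts include a minimum cut for every two terminals [3].

### Previous results

Call $T$ a *bag minor* if each bag is connected and the bags of adjacent nodes are joined by an edge. Call it a *weak bag minor* if this holds after deleting some non-terminals. Naves and Shepherd [4] proved the following, where "always" means for every subgraph and all capacities.

* When $Z=V$, some GH tree is always a subgraph if and only if every block of $G$ is outerplanar or $K_4$.
* Some GH tree is always a weak bag minor if and only if $(G,Z)$ has no terminal $K_{2,3}$ minor.
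* If in addition no block is a four-terminal instance, then some GH tree is always a bag minor. With four terminals this can fail.

I know of no later strengthening of these results. They give no positive conclusion once a terminal $K_{2,3}$ minor is present, even for planar or series-parallel graphs. They also do not characterize the bag-minor property.

### New results

A *model* of a GH tree $T$ is a family of connected sets $C_z\supseteq B(z)$, for $z\in Z$, such that $C_u\cup C_v$ is connected for every $uv\in E(T)$. Its *ply* is the largest number of its sets that contain a common vertex. A model of ply 1 is exactly a bag minor. A model of ply $p$ exhibits $T$ as a minor of the strong product $G\boxtimes K_p$.

Let $\operatorname{ply}(G,Z)$ be the least $p$ such that, for every connected subgraph $G'$ containing $Z$ and all capacities on $G'$, some GH tree of $(G',Z)$ has a model in $G'$ of ply at most $p$. Thus $\operatorname{ply}(G,Z)=1$ is the *GH Minor Property* of [4].

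**Theorem 1.** Let $1\le s\le t$. If $(G,Z)$ has no terminal $K_{s,t}$ minor, then
$$\operatorname{ply}(G,Z)\le 211\,\bigl(29s+12\lceil\log t\rceil\bigr).$$
Conversely, there are $K_{s,t}$-minor-free graphs $G$ with $\operatorname{ply}(G,V)=\Omega(s+\log t)$.

**Theorem 2.** There are absolute constants $c_1,c_2>0$ with the following property. If $K_h$ is the largest complete terminal minor of $(G,Z)$, then
$$c_1\log\log(h+2)\le \operatorname{ply}(G,Z)\le c_2h.$$
Hence a class of pairs has bounded ply if and only if it excludes some fixed terminal minor.

Call a $K_{2,3}$ minor *almost terminal* if every branch set contains a terminal, except possibly the branch set of one of the two degree-3 vertices.

**Theorem 3.** $\operatorname{ply}(G,Z)=1$ if and only if $(G,Z)$ has no almost terminal $K_{2,3}$ minor.

**Corollary 4.** Planar graphs with arbitrary terminals have bounded ply. More generally, the maximum ply in each class below has the stated order as the parameter grows.

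| Class of pairs | Maximum ply |
|---|---|
| no terminal $K_{2,t}$ minor | $\Theta(\log t)$ |
| Euler genus at most $g$ | $\Theta(\log g)$ |
| treewidth at most $w$ | $\Theta(w)$ |
| no terminal $K_h$ minor | $\Theta(h)$ |
| at most $k$ terminals | $\Theta(\log k)$ |

The constants are not optimized. The proofs use no structure theorem for excluded minors.

Three ingredients come from earlier work. Lemma 5 abstracts two cut computations in [4]. Heavy and light edges are due to Sleator and Tarjan [5]. Halving an inherited load between two routes, as in Lemma 7, is an idea of Bojańczyk and Pilipczuk [1]; Geniet and Giocanti [2] apply their framework to cycle bases.

## 2. A connectivity property

Call a GH tree *strict* if each fundamental cut is the unique minimum cut between the ends of its edge. Call it *good* if $B(U)$ is connected whenever $U$ is a component of $T$ minus at most two edges.

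**Lemma 5.** Every capacitated pair has a good GH tree.

*Proof.* Perturb the capacities so that distinct cuts have distinct capacities and all strict inequalities between cuts are preserved. A GH tree for the new capacities is strict, and it is also a GH tree for the old ones. So it suffices to show that a strict tree is good. Let $c(X)$ denote the capacity of the cut with side $X$.

If $U=Z$, then $B(U)=V$ is connected. If exactly one edge of $T$ leaves $U$, then $B(U)$ is a side of a minimum cut between the ends of that edge. It is connected, since a component containing neither end could be moved across to decrease the capacity.

Suppose two edges $x'x$ and $y'y$ leave $U$, where $x',y'\in U$. Let $X\ni x$ and $Y\ni y$ be the corresponding sides, so that $X,B(U),Y$ partition $V$. Suppose $B(U)$ splits into nonempty sets $M\ni x'$ and $N$ with no edge between them.

If $y'\in M$, counting edges gives
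$$c(X\cup N)+c(Y\cup N)=c(X)+c(Y).$$
But strictness gives $c(X\cup N)>c(X)$ and $c(Y\cup N)>c(Y)$.

If $y'\in N$, then
$$c(M)+c(N)=c(B(U))\le c(X)+c(Y).$$
But $M$ separates $x'$ from $x$ and $N$ separates $y'$ from $y$, so strictness gives $c(M)>c(X)$ and $c(N)>c(Y)$.

Both cases are contradictory. ∎

We use Menger's theorem in the following form. Suppose some vertices other than $a,b$ are called *special*, and no set of fewer than $j$ special vertices separates $a$ from $b$. Then there are $j$ paths from $a$ to $b$, not necessarily distinct, no two of which share a special vertex.

**Proof of Theorem 3, sufficiency.** The hypothesis passes to subgraphs, so consider a good GH tree of $(G,Z)$. Let $U$ be a single node or the two ends of an edge of $T$. It suffices to show that $B(U)$ is connected.

Suppose some component $M$ of $G[B(U)]$ misses a terminal $z\in U$. Contract $M$ to a vertex $a$. For each component $U'$ of $T-U$, contract the connected set $B(U')$ to a special vertex. Since $T$ is good, deleting at most two special vertices leaves a connected graph. So there are three $a$–$z$ paths, no two sharing a special vertex.

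Every neighbour of $a$ is special. Hence the second vertices $x_1,x_2,x_3$ of these paths are distinct and special. The parts of the paths after the $x_i$ form a connected set that contains $z$ and avoids $a,x_1,x_2,x_3$. This gives an almost terminal $K_{2,3}$ minor, a contradiction. ∎

Until the end of Section 4, fix a good GH tree $T$ and root it arbitrarily. A node counts as its own ancestor and descendant. Let $D_u$ be the union of the bags of the descendants of $u$. We need only the following consequence of goodness:
$$D_u \text{ is connected, and } D_u\setminus D_w \text{ is connected for each proper descendant } w \text{ of } u. \tag{1}$$

**Proposition 6.** $\operatorname{ply}(G,Z)\le 1+\log|Z|$.

*Proof.* For each non-leaf $u$, choose a child $f(u)$ with the most descendants and put $C_u=D_u\setminus D_{f(u)}$. For a leaf put $C_u=D_u$. By (1), the sets $C_u$ and $C_u\cup C_{f(u)}$ are connected. Also $C_u$ contains every other child of $u$, so this is a model.

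A vertex of $B(z)$ lies in $C_u$, for $u\ne z$, only if the path from the root to $z$ steps from $u$ to a child other than $f(u)$. Each such step at least halves the number of descendants. ∎

## 3. Routing vertical paths

A *thread* is an ordered pair $(u,b)$ with $u\in Z$ and $b\in D_u$. Its *top* is $u$. Its *spine* is the path in $T$ from $u$ down to the node whose bag contains $b$. A *route* for the thread is a connected set of $G$ containing $u$ and $b$.

The next lemma needs no excluded minor.

**Lemma 7.** Consider a family of threads such that every node of $T$ lies on at most $q$ spines. Then the threads have routes such that every vertex of $G$ lies in at most $21q$ routes.

*Proof.* Order the threads by nondecreasing depth of their tops. An earlier spine that meets a given spine contains its top. So greedy colouring splits the family into $q$ families with pairwise disjoint spines. We may therefore assume $q=1$.

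We prove the following by induction on the number of descendants of a node $y$. The case where $y$ is the root gives the lemma.

> Let $A\subseteq D_y$ with $1\le|A|\le16$. Inside $D_y$ there are 14 connected sets containing $A$, and routes for all threads whose top is a descendant of $y$, such that each vertex lies in at most 21 of all these sets, counted with multiplicity.

Let $R$ be a subtree of $T$ with topmost node $y$. A node *hangs from* $R$ if it is outside $R$ and its parent is in $R$.

*Step 1: a subtree $R$.* By (1), working upwards, we can choose a spanning tree of $G[D_y]$ whose restriction to each $D_w\subseteq D_y$ is connected. Let $F$ be its minimal subtree containing $A$. Let $A'$ consist of $A$ and the vertices of degree at least 3 in $F$. Then $|A'|\le30$.

The descendants $w$ of $y$ with $D_w\cap A'\neq\emptyset$ form a subtree $R_0$ of $T$ with at most 30 leaves.

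Suppose $w$ hangs from $R_0$ and $D_w$ meets $F$. Then $F[D_w]$ is connected, and all its vertices have degree 2 in $F$. So it is a path, with ends $a_w,b_w$ that may coincide. The edges of $F$ leaving $D_w$ do so at these ends. Let $R_w$ consist of the descendants $w'$ of $w$ such that $D_{w'}$ contains $a_w$ or $b_w$. This subtree has at most two leaves.

Let $R$ be the union of $R_0$ and all these $R_w$. Obtain $\widehat G$ from $G[D_y]$ by contracting $D_z$ to a special vertex, for every $z$ hanging from $R$.

*Step 2: connecting $A$.* For each $w$ as above, (1) shows that no special vertex separates $a_w$ from $b_w$ within the image of $D_w$. So that image contains two $a_w$–$b_w$ paths sharing no special vertex.

Replace every $F[D_w]$ by the first of its two paths to obtain $F_1$, and by the second to obtain $F_2$. These are connected subgraphs of $\widehat G$ containing $A$. Each special vertex lies in at most one of them, and has degree 2 there. Take seven copies of each.

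*Step 3: threads with top in $R$.* At each non-leaf of $R_0$, *prefer* a child in $R_0$ with the most leaves of $R_0$ below it. At each non-leaf of an $R_w$, prefer a child in $R_w$. Other nodes have no preferred child.

A *turn* is a step from a node to a non-preferred child. A path from $y$ down to a node of $R$ has at most $\lfloor\log30\rfloor=4$ turns in $R_0$, one on leaving $R_0$, and one in an $R_w$. So it has at most 6 turns, and a path to a node hanging from $R$ has at most 7.

Let $(u,b)$ be a thread with $u\in R$. Follow preferred children from $u$, and let $v$ be the last node reached that lies on the spine. The *region* of the thread is $D_u\setminus D_{v'}$ if $v$ has a preferred child $v'$, and is $D_u$ otherwise. The region is connected, contains $u$ and $b$, and splits no contracted set. Within its image in $\widehat G$, choose a path from $u$ to the image of $b$.

We claim that each vertex of $\widehat G$ lies in at most seven regions. The vertex either lies in $B(z)$ with $z\in R$, or is the contracted set $D_z$ with $z$ hanging from $R$. Mark the upper end of each turn on the $y$–$z$ path, and also mark $z$ if $z\in R$. At most seven nodes are marked. If the vertex lies in the region of $(u,b)$, then the first marked node on the path from $u$ to $z$ lies between $u$ and $v$, and so is on the spine. The spines are disjoint, which proves the claim.

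*Step 4: expanding the special vertices.* Each non-special vertex lies in at most $14+7=21$ of the subgraphs chosen in Steps 2 and 3. Each special vertex $D_z$ lies in at most $7+7=14$ of them.

Let $A_z\subseteq D_z$ consist of the ends in $D_z$ of the edges used by these subgraphs, together with the endpoint $b$ of each thread whose path ends at this special vertex. The copies of $F_1$ and $F_2$ contribute at most two vertices in total. Each of the at most seven thread paths contributes at most two. So $|A_z|\le16$. If $A_z$ is empty, replace it by $\{z\}$.

Apply induction to $z$ and $A_z$. In the subgraphs that use the special vertex, replace it by distinct members of the resulting list of 14 connected sets. Induction also routes the threads whose top is a descendant of $z$. Doing this for every hanging node $z$ proves the statement. ∎

## 4. The upper bound in Theorem 1

Assume that $(G,Z)$ has no terminal $K_{s,t}$ minor. We construct connected sets $C_u$ containing $B(u)$ and all children of $u$. Such sets form a model.

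Working down $T$, we record where each $C_u$ must enter each $D_z$. Some entry points are handled by threads. The others are represented in a terminal minor of $G$, which lets us bound the number of sets that need them.

### 4.1 The construction

For $z\in Z$, obtain the multigraph $G_z$ from $G[D_z]$ by contracting $D_y$ to a vertex named $y$, for each child $y$ of $z$, and deleting loops. Edges remember their ends in $G$. We identify vertex sets of $G_z$ with the corresponding subsets of $D_z$. By (1), $G_z$ and all the graphs $G_z-y$ are connected.

Fix a depth-first search tree $\tau_z$ of $G_z$ rooted at $z$. Every edge of $G_z$ then joins a vertex to one of its $\tau_z$-ancestors. The words "child" and "ancestor" without a prefix still refer to $T$.

Let $y$ be a child of $z$. A *limb* of $y$ is a component $\Lambda$ of $\tau_z-y$ not containing $z$. Its *anchor* is the end in $D_y$ of the $\tau_z$-edge joining $\Lambda$ to $y$. Since $G_z-y$ is connected, we can fix an edge $e(\Lambda)$ from $\Lambda$ to a proper $\tau_z$-ancestor of $y$.

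We process the nodes $z$ from the root down. At $z$ we choose a *pivot* $x\in V(G_z)$, by a rule given in Section 4.3. If $x$ is a child of $z$, it is *heavy*. All other children of $z$ are *light*. The pivot determines the following objects.

* A limb is *ordinary* if it does not contain $x$. The *territory* $\Omega_y$ of a child $y$ is the union of $D_y$ and its ordinary limbs.

* The map $\rho_y:\Omega_y\to D_y$ fixes $D_y$ pointwise and sends each ordinary limb to its anchor. Its fibres are connected.

* The *ports* of a light child $y$ are the ends in $D_y$ of those $\tau_z$-edges at $y$ that do not lead to ordinary limbs. There are at most two such edges: one to the $\tau_z$-parent of $y$, and possibly one to a limb containing $x$.

* The *threads created at $z$* are $(y,b)$ for each light child $y$ and each port $b$ of $y$, together with $(z,x)$ if $x$ is a heavy child.

* If there is no heavy child, let $\sigma_z=\tau_z$. Otherwise obtain $\sigma_z$ from $\tau_z-x$ by adding $e(\Lambda)$ for every limb $\Lambda$ of $x$. In that case $\sigma_z$ is a spanning tree of $G_z-x$.

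For each child $y$ of $z$ and each proper ancestor $u$ of $y$, define an *attachment set* $A_u(y)\subseteq D_y$ by
$$
A_u(y)=
\begin{cases}
\rho_y\bigl(A_u(z)\cap\Omega_y\bigr) & \text{if } u\ne z,\\
\{\text{ends in } D_y \text{ of edges of }\sigma_z\} & \text{if } u=z.
\end{cases}
$$
Let $W(y)=\{u:A_u(y)\ne\emptyset\}$ be the set of ancestors *active* at $y$. At the root, $W$ is empty. By definition,
$$W(y)\subseteq W(z)\ \text{ if $y$ is heavy},\qquad W(y)\subseteq W(z)\cup\{z\}\ \text{ if $y$ is light}. \tag{2}$$

### 4.2 Two properties that hold for any pivots

Let $G_z^+$ be obtained from $G[D_z]$ by adding each $u\in W(z)$ as a vertex with neighbourhood $A_u(z)$.

**Lemma 8.** $G_z^+$ is a minor of $G$ in which the branch set of each vertex contains that vertex.

*Proof.* This is trivial at the root. Assume it for $z$, and let $y$ be a child of $z$. In $G_z^+$, contract each fibre of $\rho_y$ onto its vertex in $D_y$. Each $u\in W(y)\setminus\{z\}$ becomes adjacent to all of $A_u(y)$. If $y$ is heavy, deletions now give $G_y^+$.

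Suppose $y$ is light, and put $N=D_z\setminus\Omega_y$. This set consists of the component of $\tau_z-y$ containing $z$, and possibly one limb $\Lambda\ni x$. The edge $e(\Lambda)$ joins these two parts, so $N$ is connected. Contract it onto $z$. We must check that $z$ is now adjacent to each $a\in A_z(y)$.

Let $f$ be an edge of $\sigma_z$ with end $a$. If its other end is in $N$, we are done. Otherwise its other end is in an ordinary limb $\Lambda'$ of $y$.

Then $f$ must belong to $\tau_z$. Indeed, the lower end of any edge of $\sigma_z$ outside $\tau_z$ is a $\tau_z$-descendant of $x$, and its upper end is a proper $\tau_z$-ancestor of $x$. If $y$ were the upper end, the lower end would lie in the limb containing $x$, which is not ordinary.

Thus $a$ is the anchor of $\Lambda'$, and $e(\Lambda')$ joins the fibre of $a$ to $N$. ∎

**Lemma 9.** Suppose that $|W(z)|+1\le k$ for every $z$, and that every node lies on the spines of at most 10 created threads. Then $T$ has a model of ply at most $211k$.

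*Proof.* Route all created threads by Lemma 7. Let $E_z$ be the union of $B(z)$ and the routes of the threads created at $z$. Every vertex lies in at most 211 of the sets $E_z$. Put
$$\widehat C_u=E_u\cup\bigcup_{z:\,u\in W(z)}E_z .$$
Every vertex lies in at most $211k$ of these sets.

*Claim. If $a\in A_u(z)$, then $a$ is joined to $z$ by a path in $\widehat C_u$.*

We use induction from the leaves of $T$ upwards. Note that $E_z\subseteq\widehat C_u$. Follow $\tau_z$ from the image of $a$ towards $z$. The vertices of $B(z)$ on this path lie in $E_z$, so it remains to handle each child $y$ on the path.

The path starts in, or enters, $D_y$ at some vertex $a'$. If $a\in\Omega_y$, then $a'=\rho_y(a)\in A_u(y)$, and induction joins $a'$ to $y$. Otherwise $y$ is light and $a'$ is a port, so a route in $E_z$ joins $a'$ to $y$.

If $y$ is heavy, the route of $(z,y)$ completes the connection to $z$. If $y$ is light, the path leaves $D_y$ at a port. A route in $E_z$ joins $y$ to that port, and we continue along the path. This proves the claim.

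Let $C_u$ be the component of $G[\widehat C_u]$ containing $u$. For each light child $y$ of $u$, the claim joins all ends in $D_y$ of edges of $\sigma_u$ to $y$. Since $\sigma_u$ is a tree spanning $B(u)$ and the light children, all of these lie in $C_u$. A heavy child $x$ lies in $C_u$ by the route of $(u,x)$. So $(C_u)_{u\in Z}$ is a model. ∎

### 4.3 Choosing the pivots

The *light depth* of a node is the number of light nodes among its ancestors, itself included. The root is not light. At odd light depth we choose the pivot to control the threads. At even light depth we choose it to control the active ancestors.

**Odd light depth.** Call a thread $(y,b)$, with $b$ a port of $y$, a *port thread*. Let $\theta(z)$ count the port threads whose spine contains $z$. All of these are known before $z$ is processed.

If $z$ has odd light depth, choose as pivot a child that lies on the largest number of these spines. If $z$ has no child, choose $z$.

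For any node $z$ and any child $y$, we then have:

* $\theta(y)\le\theta(z)$ if $y$ is heavy;
* $\theta(y)\le\theta(z)+2$ if $y$ is light;
* $\theta(y)\le\theta(z)/2+2$ if $y$ is light and $z$ has odd light depth.

By induction, $\theta\le6$ at even light depth and $\theta\le8$ at odd light depth. Each node also lies on at most two spines of threads joining a parent to its heavy child. So every node lies on at most 10 spines.

**Even light depth.** Put
$$L=7s+3\lceil\log t\rceil .$$
A *checkpoint* is the root, or a light node whose light depth is divisible by $2L$.

Let $r$ be a checkpoint, $z$ a descendant of $r$, and $X\subseteq D_z$. For an $s$-element set $S\subseteq W(r)$, let $\mu_z^S(X)$ be the maximum number of disjoint connected subsets of $X$, each of which contains a terminal and meets $A_u(z)$ for every $u\in S$. Put
$$\mu_{r,z}(X)=\sum_{S\subseteq W(r),\ |S|=s}\mu_z^S(X).$$
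These quantities have four properties.

(a) $\mu_{r,z}$ is monotone, and is superadditive on disjoint sets.

(b) $\mu_z^S(D_z)<t$. Otherwise $S$ and $t$ of the connected sets give a $K_{s,t}$ minor of $G_z^+$. By Lemma 8, it is a terminal minor of $G$.

(c) $\mu_{r,y}(D_y)\le\mu_{r,z}(\Omega_y)$ for each child $y$ of $z$. To see this, take preimages under $\rho_y$, whose fibres are connected.

(d) If at least $s$ members of $W(r)$ are active at $z$, then $\mu_{r,z}(D_z)\ge1$. The set $D_z$ itself is a witness.

Now let $z$ have even light depth. Let $r$ be its nearest checkpoint ancestor, possibly $z$ itself, and put $M=\mu_{r,z}(D_z)$. If $M=0$, choose the pivot $z$. Otherwise choose a deepest vertex $x$ of $\tau_z$ whose set $X$ of $\tau_z$-descendants satisfies $\mu_{r,z}(X)>M/2$.

Then every light child $y$ satisfies
$$\mu_{r,y}(D_y)\le\mu_{r,z}(\Omega_y)\le M/2. \tag{3}$$
This is clear if $M=0$. If $y$ is a proper $\tau_z$-descendant of $x$, it follows from the choice of $x$ and monotonicity. In every other case $\Omega_y$ is disjoint from $X$, because a territory omits any limb containing $x$. Then (3) follows from (a).

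**Bounding the active ancestors.** We show by induction that every checkpoint $r$ satisfies
$$|W(r)|\le s-1+2L. \tag{4}$$
This holds at the root. Assume it for $r$, and let $r'$ be the next checkpoint on some downward path.

By (c), the quantity $\mu_{r,z}(D_z)$ never increases along this path. Exactly $L$ steps of the path go from a node of even light depth to a light child. By (3), each of them at least halves the quantity.

The binomial theorem gives $\binom ns\le4^s(5/4)^n$. Using (b), we obtain
$$
\mu_{r,r'}(D_{r'})\le 2^{-L}\,t\binom{s+2L}{s}\le t\,5^s\Bigl(\frac{25}{32}\Bigr)^{L}<1,
$$
since $(32/25)^7>5$ and $(32/25)^3>2$.

By (d), at most $s-1$ members of $W(r)$ are active at $r'$. By (2), at most $2L$ other nodes are active there. This proves (4).

Every node is fewer than $2L$ light steps below a checkpoint. So (2) and (4) give, for every $z$,
$$|W(z)|+1\le s+4L=29s+12\lceil\log t\rceil .$$
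Lemma 9 now gives a model of the required ply. The same argument applies to every connected subgraph containing $Z$. This proves the upper bound in Theorem 1. ∎

Contracting a perfect matching turns a terminal $K_{h+1,h+1}$ minor into a terminal $K_{h+1}$ minor. So the upper bound in Theorem 2 follows as well.

## 5. Lower bounds

A *weak model* is defined like a model, except that we require only $z\in C_z$ instead of $B(z)\subseteq C_z$. The lower bounds in Theorems 1 and 2 hold even for weak models.

### 5.1 Claw graphs

Start with a tree $H_0$. A *claw* is a new vertex $\ell$ joined to three vertices of $H_0$ that lie in different components of $H_0-u$, for some vertex $u$. We call $u$ the *median* of $\ell$.

A *claw graph* is obtained by adding some number $N$ of claws to $H_0$. Give the claw edges capacity 1 and the edges of $H_0$ capacity $M>3N$. All vertices of $H_0$ are terminals, and any set of claws may be terminals.

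**Lemma 10.** A claw graph has a unique GH tree. It consists of $H_0$, with each terminal claw attached as a leaf to its median. Each non-terminal claw lies in the bag of its median.

*Proof.* Let $e$ be an edge of $H_0$. A minimum cut between its ends has capacity at most $M+N<2M$, so it contains no other edge of $H_0$. Each claw must lie on the side containing a majority of its neighbours, which is the side of its median.

A minimum cut between a claw and its median has capacity at most 3. So it does not split $H_0$, and it must isolate that claw.

Thus the stated tree is a strict GH tree. Every GH tree must have these same $|Z|-1$ fundamental cuts. The cuts determine the bags. They also determine the edges, which are the pairs of terminals separated by exactly one of the cuts. ∎

In the next three constructions all vertices are terminals. Given a weak model, define for $u\in V(H_0)$
$$C_u^*=C_u\cup\bigcup\{C_\ell:\ \ell\text{ is a claw with median }u\}.$$
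This set is connected and contains $u$ and all claws with median $u$. The ply of the family $(C_u^*)$ is at most that of the weak model.

**Lemma 11.** For every $d\ge1$ there is a claw graph with at most $5^d$ vertices whose GH tree has no weak model of ply less than $d/3$.

*Proof.* Let $H_0$ be the complete ternary tree of depth $d$, with leaf set $\{1,2,3\}^d$. A *line of direction $i$* is a set of three leaves that differ only in coordinate $i$. Add a claw on each line. Its median has depth $i-1$. The graph has $(3^{d+1}-1)/2+d3^{d-1}\le5^d$ vertices.

For each claw with median $u$, the set $C_u^*$ contains a leaf on the claw's line. Lines with the same median are disjoint. So there are at least $d3^{d-1}$ incidences between the sets $C_u^*$ and the $3^d$ leaves. ∎

**Lemma 12.** For every $d\ge1$ there is a claw graph of treewidth at most $2d+1$ whose GH tree has no weak model of ply less than $d$.

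*Proof.* We define claw graphs $J_0,\dots,J_d$, each with a root and some marked vertices. The graph $J_0$ is a single marked vertex.

To build $J_i$, take a path $a,u_1,\dots,u_{2d},b$ with root $a$. For each $j$, take a copy of $J_{i-1}$ and join its root to $u_j$ by a tree edge. For each marked vertex $v$ of this copy, add a claw on $a,b,v$; its median is $u_j$. The marked vertices of $J_i$ are those of the copies.

Every block of $J_i-\{a,b\}$ is an edge or a block of a copy of $J_{i-1}$. Hence $\operatorname{tw}(J_i)\le\max\{1,\operatorname{tw}(J_{i-1})\}+2$, and so $\operatorname{tw}(J_d)\le2d+1$.

Suppose the GH tree of $J_d$ has a weak model of ply less than $d$. In any copy of $J_i$ with $i\ge1$, at most $2(d-1)$ of the $2d$ sets $C^*_{u_j}$ meet $\{a,b\}$. Choose one that does not. It contains a neighbour of every claw with median $u_j$, so it contains every marked vertex of the $j$th copy of $J_{i-1}$.

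Starting with $J_d$ and descending into the chosen copy each time, we find a marked vertex in $d$ of the sets $C_u^*$. This is a contradiction. ∎

**Proof of the lower bound in Theorem 1.** A graph with at most $t$ vertices has no $K_{s,t}$ minor, so Lemma 11 gives ply $\Omega(\log t)$. A graph of treewidth less than $s$ has no $K_{s,t}$ minor, so Lemma 12 gives ply $\Omega(s)$. The larger of the two bounds is $\Omega(s+\log t)$. ∎

Theorem 2 needs examples of bounded degree.

**Lemma 13.** For every integer $r\ge1$ there is a claw graph of maximum degree 4, with $2^{O(9^r)}$ vertices, whose GH tree has no weak model of ply less than $r/10$.

*Proof.* Put $m=6\cdot9^r$. Form $H_0$ from the complete ternary tree of depth $m$ by attaching a path of $m$ new vertices at each leaf. Label the vertices of each path by an independent, uniformly random permutation of $1,\dots,m$.

For each line of direction $i$, add a claw joined to the vertices labelled $i$ on the three corresponding paths. Claws with the same median have the same direction. The graph has maximum degree 4, has $m3^{m-1}$ claws, and has at most $\frac32m3^m$ vertices.

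Call a claw *isolated* if no other claw of its direction is within distance $2r$ of it. Fix a claw of direction $i$ and run breadth-first search from it to distance $2r$, revealing labels only as needed. The search examines at most $3+3^2+\dots+3^{2r}\le m/3$ edges. Each examination reveals at most one label, by asking either for the label of a given vertex or for the position of a given label on a path.

The search can first reach another claw of direction $i$ only when a given vertex is revealed to have label $i$. At each step this has conditional probability at most $1/(m-m/3)$. So the claw is isolated with probability at least $1/2$.

Fix a labelling in which at least half of the claws are isolated. There are fewer than $3^m/2$ medians, and each is within distance $r$ of at most one of its own isolated claws. So at least
$$\Bigl(\frac m6-\frac12\Bigr)3^m\ge\frac3{20}\,m3^m$$
isolated claws are at distance more than $r$ from their median.

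For each such claw $\ell$, with median $u$, the connected set $C_u^*$ has at least $r$ vertices within distance $r$ of $\ell$. For fixed $u$, these balls are disjoint. Hence $\sum_u|C_u^*|\ge\frac3{20}rm3^m$. Dividing by the number of vertices gives ply at least $r/10$. ∎

### 5.2 Transferring examples from a minor

Let $H$ be a connected minor of $G$, with capacities on $H$. Enlarge its branch sets $Q_a$, for $a\in V(H)$, so that they partition $V$. Put $Z_H=\{a:Q_a\cap Z\ne\emptyset\}$.

Let $G'\subseteq G$ consist of a spanning tree of each $G[Q_a]$ and one edge for each edge of $H$. The latter edges keep their capacities from $H$. The spanning-tree edges get a capacity larger than the total capacity of $H$.

Let $T'$ be any GH tree of $(G',Z)$. Consider an edge of $T'$ whose ends lie in different branch sets. Its fundamental cut splits no branch set, so it is a minimum cut of $H$ between the corresponding vertices. In particular, no such edge lies on the $T'$-path between two terminals of the same branch set. Therefore:

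> $(\ast)$ Each nonempty set $Z\cap Q_a$ spans a subtree of $T'$. Contracting these subtrees and merging their bags gives a GH tree of $(H,Z_H)$, with each $Q_a$ read as the vertex $a$.

**Proof of Theorem 3, necessity.** Let $H$ be an almost terminal $K_{2,3}$ minor. View it as a claw graph: $H_0$ is a star with three leaves, whose four branch sets contain terminals, and there is one claw.

If $T'$ were a bag minor of $G'$, then the tree in $(\ast)$ would be a bag minor of $H$. But the claw is not adjacent to the centre of the star. By Lemma 10, either these two vertices form a disconnected bag, or they form singleton bags that are adjacent in the GH tree. Neither is possible in a bag minor. ∎

**Proof of the lower bound in Theorem 2.** Since ply is at least 1, we may assume that $h$ is large. Choose $H$ from Lemma 13 with at most $h$ vertices and $r=\Omega(\log\log h)$. Then $H$ is a terminal minor of $G$, so $Z_H=V(H)$.

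Let $(C_z)$ be a weak model of $T'$ in $G'$, of ply $p$. By $(\ast)$, the sets
$$U_a=\bigcup_{z\in Z\cap Q_a}C_z$$
are connected, and the sets $\{b:Q_b\cap U_a\ne\emptyset\}$ form a weak model of the GH tree of $H$.

Each vertex of $G'$ lies in at most $p$ of the sets $U_a$. If $a\ne b$ and $U_a$ meets $Q_b$, then $U_a$ contains the end in $Q_b$ of one of the at most four edges of $G'$ leaving $Q_b$. So the weak model in $H$ has ply at most $4p+1$. Lemma 13 gives $4p+1\ge r/10$, as required. ∎

**Proof of Corollary 4.** By Euler's formula, a graph of Euler genus at most $g$ has no $K_{3,2g+3}$ minor. A graph of treewidth at most $w$ has no $K_{w+1,w+1}$ minor. All the upper bounds now follow from Theorems 1 and 2 and Proposition 6.

Lemma 12 gives the two linear lower bounds, since $K_h$ has treewidth $h-1$. Lemma 11 gives the three logarithmic ones. For the genus bound, note that its graph has at most $3\cdot5^d$ edges, and hence Euler genus $O(5^d)$. ∎

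The upper bound in Theorem 2 is therefore attained up to a constant factor. I do not know whether its lower bound can be raised from $\log\log h$ to $\log h$. Complete graphs show that it cannot be raised further.
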